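\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=1.2in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ve}{\varepsilon}
\newcommand{\pp}{\partial}
\newcommand{\nn}{\nabla}
\newcommand{\uu}{\mathbf u}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[A short construction of nearly parallel helical filaments]
{A short construction of nearly parallel helical vortex filaments in the
three-dimensional Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guerra and Musso used a gluing method to find smooth Euler flows in $\R^3$
concentrated on a rotating polygon of $N$ nearly parallel helices, with or
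without a central straight filament, as predicted by the model of Klein, Majda
and Damodaran. We give a short proof of these results. Existence follows from
one application of the implicit function theorem on a fixed disc, and the
rotational speed from one integration by parts. The proof also gives compactly
supported cores and the next term in the expansion of the speed.
\end{abstract}

\maketitle

\section{Introduction}

The velocity $\uu$ and the vorticity $\vec\omega$ of an ideal incompressible
fluid filling $\R^3$ obey the Euler equations
\begin{equation}\label{euler}
\vec\omega_t+(\uu\cdot\nn)\vec\omega=(\vec\omega\cdot\nn)\uu,\qquad
\curl\uu=\vec\omega,\qquad \dv\uu=0 .
\end{equation}
One speaks of a vortex filament when $\vec\omega$ concentrates in a tube of
small radius $\ve$ around a moving curve. Throughout the paper we identify
$\R^2$ with $\C$, denote points of $\R^3$ by $(x,x_3)$ with $x\in\C$, and write
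$$
\ell=|\log\ve| .
$$
According to a formal computation of Da Rios \cite{darios}, the curve moves by
the binormal flow in the rescaled time $\tau=\ell t$. A conditional
justification is due to Jerrard and Seis \cite{js}. Exact solutions were found
by Fraenkel \cite{fraenkel} for circles, and by D\'avila, del Pino, Musso and
Wei \cite{ddmw} for helices. Donati, Lacave and Miot \cite{dlm} treated
general helical initial data concentrated near helices of distinct radii.

\medskip
For several nearly parallel filaments $(\ell^{-1/2}X_j(s,\tau),s)$ with
circulations $4\pi\kappa_j$, Klein, Majda and Damodaran \cite{kmd} formally
obtained the law
\begin{equation}\label{KMD}
\pp_\tau X_j=i\kappa_j\pp_s^2X_j+2i\sum_{k\ne j}\kappa_k
\frac{X_j-X_k}{|X_j-X_k|^2},
\end{equation}
where the core constants have been set equal to $1$. If all $\kappa_j$ equal
$2$, then for $r>0$ and $h\neq0$ this system is solved by the polygon of helices
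\begin{equation}\label{helices}
X_j=r\,e^{i(s/h-\alpha\tau+\theta_j)},\qquad
\theta_j=\frac{2\pi(j-1)}N,\quad j=1,\dots,N,
\end{equation}
with $\alpha=2(h^{-2}-(N-1)r^{-2})$. Guerra and Musso \cite{gm} showed that
this configuration is realized by solutions of \eqref{euler}. Our purpose is to
give a short proof of their theorem, in a somewhat sharper form. For a curve
$\gamma$, the distribution $\delta_\gamma\mathbf t_\gamma$ maps a test field
$\vec\varphi$ to $\int\vec\varphi(\gamma)\cdot\pp_s\gamma\,ds$.

\begin{theorem}\label{teo1}
Let $N\ge1$, $r>0$ and $h\ne0$. For every small $\ve>0$ there are
$\alpha_\ve\in\R$ and a smooth solution $\vec\omega_\ve$ of \eqref{euler} in
$\R^3\times\R$, with bounded velocity, such that
\begin{equation}\label{conv}
\vec\omega_\ve(\cdot,\tau/\ell)
-8\pi\sum_{j=1}^N\delta_{\gamma_j^\ve(\cdot,\tau)}
\mathbf t_{\gamma_j^\ve(\cdot,\tau)}\rightharpoonup0
\quad\mbox{as}\quad\ve\to0
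\end{equation}
in the sense of distributions, uniformly in $\tau\in\R$, where
\begin{equation}\label{speed}
\gamma_j^\ve(s,\tau)=\Big(\frac r{\sqrt\ell}\,
e^{i(s/h-\alpha_\ve\tau+\theta_j)},\,s\Big),\qquad
\alpha_\ve=2\Big(\frac1{h^2}-\frac{N-1}{r^2}\Big)
+O\Big(\frac{\log\ell}\ell\Big).
\end{equation}
More precisely, in each plane $\{x_3=s\}$ the field
$\vec\omega_\ve(\cdot,\tau/\ell)$ is supported in the $N$ discs of radius
$2\ve$ centered at the points $\gamma_j^\ve(s,\tau)$. Its vertical component is
nonnegative, and its flux through each disc is $8\pi$. If $N\ge2$, the error
term in \eqref{speed} equals
\begin{equation}\label{next}
-\frac{\log\ell}{h^2\,\ell}+O\Big(\frac1\ell\Big).
\end{equation}
\end{theorem}

As in \cite{gm}, the solutions are helically symmetric, have no swirl, and
rotate rigidly. All the helices tend to the vertical axis, so \eqref{conv}
alone does not detect their radius or speed; the statement about the support
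does. In \cite[Theorem~1]{gm} the rescaled time is called $t$, and
$\alpha_\ve$ is said to be positive. By \eqref{speed} this is possible only if
$r^2\ge(N-1)h^2$. Remark~\ref{sign} gives positivity in that whole range, and
also the stationary solutions mentioned in \cite{gm}.

\medskip
If $N\ge2$, one may add the straight filament $X_0=0$, with $\kappa_0=2$, to
\eqref{helices}. The result solves \eqref{KMD} once $N-1$ is replaced by $N+1$
in $\alpha$. Our argument also covers this configuration, which is the subject
of \cite[Theorem~2]{gm}.

\begin{theorem}\label{teo2}
Let $N\ge2$, $r>0$ and $h\ne0$. Theorem~\ref{teo1} remains true if the line
$\gamma_0^\ve(s,\tau)=(0,s)$ is added to the $N$ helices, with
$$
\alpha_\ve=2\Big(\frac1{h^2}-\frac{N+1}{r^2}\Big)
-\frac{\log\ell}{h^2\,\ell}+O\Big(\frac1\ell\Big)
$$
and with flux $8\pi+O(1/\ell)$ through the additional, central disc.
\end{theorem}

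The proof in \cite{gm} builds an approximate solution from corrected Liouville
bubbles, solves a coupled inner--outer system in weighted spaces up to a
Lagrange multiplier, and then adjusts the speed so that the multiplier
vanishes. Cao and Wan \cite{cw} obtained these and further configurations in a
cylinder, with $C^1$ vorticity and compactly supported cores, by a
Lyapunov--Schmidt reduction and an expansion of the reduced energy. In the
whole space, gluing has also produced compactly supported cores for helices at
mutual distance of order $1$ \cite{am} or $1/\ell$ \cite{amy}. The proof below
needs no corrected approximation, weighted estimates, gluing or reduced
equation. It uses only textbook functional analysis and elliptic theory
\cite{gt}.

\medskip
We start, as those works do, from the reduction to the plane in
\cite{dutrifoy,et,ddmw}. Let $K(x)=I-\frac{x\otimes x}{h^2+|x|^2}$ and
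$\nn^\perp=(\pp_2,-\pp_1)$. If smooth functions $\psi,W$ and a number $\Omega$
satisfy
\begin{equation}\label{P}
-\nn\cdot(K\nn\psi)=W,\qquad
\nn^\perp\Big(\psi-\frac\Omega2|x|^2\Big)\cdot\nn W=0\qquad\mbox{in }\R^2,
\end{equation}
then
\begin{equation}\label{lift}
\vec\omega(x,x_3,t)=W\big(e^{i(\Omega t-x_3/h)}x\big)\,\xi,\qquad
\xi=\Big(\frac{ix}h,\,1\Big),
\end{equation}
solves \eqref{euler}. The verification is recalled in Appendix~\ref{appA}. The
second equation in \eqref{P} holds wherever $W$ is locally a function of the
relative stream function $\psi-\frac\Omega2|x|^2$.

The main point is the choice of normalization. We prescribe the center of each
core, we \emph{define} $\Omega$ by asking that the center be a critical point
of the relative stream function, and we subtract from that function its value
at the center. After rescaling, \eqref{P} becomes an equation
$$
u=T_\ve f(u)
$$
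on a fixed disc, where $f$ is a fixed function and the linear operators $T_\ve$
converge in norm as $\ve\to0$. Functions in the range of the limit operator
vanish at the origin together with their gradient. This removes the Fourier
modes $0$ and $1$ from the kernel of the linearized problem, and these are the
modes that require multipliers in \cite{gm}. So the implicit function theorem
applies directly, before anything is known about the value of $\Omega$.

Several ingredients are borrowed. The change of variables in Section~\ref{sec2}
and the leading part of the Green function are those found in
\cite[Section~2]{dlm} for bounded domains; we add the next term of the
classical Hadamard parametrix. Perturbing a given radial core goes back at
least to \cite{fraenkel}. Planar point vortices were desingularized by the
implicit function theorem, with the speed compensating for translations, by
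Hmidi and Mateu \cite{hm}; see also Long, Wang and Zeng \cite{lwz}. The
comparison with $U'$ in Lemma~\ref{nondeg} and the cancellation by antisymmetry
in Proposition~\ref{propspeed} are standard devices.

\medskip
Section~\ref{sec2} describes the Green function. In Section~\ref{sec3} we
choose $f$ and study the limit problem. We solve \eqref{P} in
Section~\ref{sec4}. In Section~\ref{sec5} we compute $\Omega$ and prove both
theorems.

\section{The Green function of the operator $\nn\cdot(K\nn\,)$}\label{sec2}

Let $\sigma=(1+|x|^2/h^2)^{1/2}$. The matrix $K$ has eigenvalue $\sigma^{-2}$
in the radial direction and $1$ in the angular direction. Introduce the
variable
\begin{equation}\label{change}
z=\frac{2e^{\sigma-1}}{1+\sigma}\,x,\qquad\mbox{for which}\quad
d\log|z|=\sigma\,d\log|x| .
\end{equation}
The differential of $x\mapsto z$ has radial eigenvalue $\sigma|z|/|x|$ and
angular eigenvalue $|z|/|x|\ge1$. Hence this map is a smooth diffeomorphism of
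$\R^2$ with $1$-Lipschitz inverse, and
\begin{equation}\label{form}
K\nn_x\psi\cdot\nn_x\varphi\,dx=\sigma^{-1}\,\nn_z\psi\cdot\nn_z\varphi\,dz .
\end{equation}
We regard $b=\sigma^{1/2}$, $J=\det(\pp x/\pp z)$ and $q=|x|^2/2$ as smooth
radial functions of $z$. Their Taylor expansions, which may be differentiated,
are
\begin{equation}\label{taylor}
b=1+\frac{|z|^2}{4h^2}+O(|z|^4),\qquad J=1+O(|z|^2),\qquad
q=\frac{|z|^2}2+O(|z|^4).
\end{equation}
In the variable $z$, problem \eqref{P} reads
\begin{equation}\label{Pz}
L\psi:=-\nn\cdot(b^{-2}\nn\psi)=JW,\qquad
\nn^\perp(\psi-\Omega q)\cdot\nn W=0\qquad\mbox{in }\R^2 .
\end{equation}
We write $B_\rho$ for the closed disc of radius $\rho$ centered at $0$, and
$\Gamma(z)=-\frac1{2\pi}\log|z|$. Source terms defined on a disc are extended
by zero.

\begin{lemma}\label{inverse}
There is a continuous linear map
$S:L^4(B_2)\to W^{2,4}_{\rm loc}(\R^2)\subset C^1(\R^2)$ which commutes with
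the action of $O(2)$ and satisfies $L(SE)=E$ in $\R^2$.
\end{lemma}

\begin{proof}
By Poincar\'e's inequality on discs, the functions $v\in H^1_{\rm loc}(\R^2)$
with $\int_{B_2}v=0$ and finite energy $\int b^{-2}|\nn v|^2$ form a Hilbert
space. Let $\bar E$ be the mean of $E$ over $B_2$. The Riesz theorem gives a
unique $v$ in this space such that
$\int b^{-2}\nn v\cdot\nn\varphi=\int_{B_2}(E-\bar E)\varphi$ for all $\varphi$
in the space. The identity also holds for constant $\varphi$, so
$Lv=E-\bar E\,\mathbf 1_{B_2}$. Let $v_0$ be the radial function with
$v_0(0)=0$ and $v_0'(s)=-b^2\min(s,2)^2/(2s)$, which solves
$Lv_0=\mathbf 1_{B_2}$. Set $SE=v+\bar Ev_0$. Continuity follows from the
interior $W^{2,4}$ estimates, and symmetry from the uniqueness of $v$.
\end{proof}

\begin{prop}\label{green}
There is a function $G(z,z')$, defined for $z'\in B_1$ and $z\neq z'$, such
that $LG(\cdot,z')=\delta_{z'}$ in $\R^2$ and $G(Qz,Qz')=G(z,z')$ for
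$Q\in O(2)$. For $z,z'\in B_1$,
$$
G(z,z')=k(z,z')\,\Gamma(z-z')+H(z,z'),
$$
where $k$ is smooth, $k(z,z')=k(z',z)$, the functions $H$ and $\nn_zH$ are
continuous, and
\begin{equation}\label{kH}
k=1+\frac{z\cdot z'}{2h^2}+O(|z|^4+|z'|^4),\qquad
|\nn_zH|\le C(|z|+|z'|).
\end{equation}
\end{prop}

\begin{proof}
Let $V=b\,\Delta(b^{-1})$, so that $L(bv)=b^{-1}(-\Delta+V)v$. Put
$$
d=z-z',\qquad c=\frac14V\Big(\frac{z+z'}2\Big),\qquad
k=b(z)\,b(z')\,(1+c|d|^2).
$$
By \eqref{taylor} we have $V=-h^{-2}+O(|z|^2)$, and the expansion of $k$
follows. Write $\Gamma=\Gamma(d)$ and differentiate in $z$. Since
$\Delta(|d|^2\Gamma)=4\Gamma-2/\pi$,
$$
(-\Delta+V)\big[(1+c|d|^2)\Gamma\big]=\delta_{z'}
+\big[V-4c-4d\cdot\nn c+(cV-\Delta c)|d|^2\big]\Gamma
+\frac{2c+d\cdot\nn c}\pi .
$$
The coefficient of $\Gamma$ vanishes for $z=z'$. Let $\chi(z)$ be a smooth
radial cut-off, equal to $1$ on $B_{3/2}$ and supported in $B_2$. Then
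$$
L(\chi k\Gamma)=\delta_{z'}+E(\cdot,z'),\qquad E=a_1\Gamma+a_2,
$$
where $a_1,a_2$ are smooth on $\R^2\times B_1$ and vanish for $|z|\ge2$, and
$a_1(z',z')=0$. Thus $E$ is bounded and $|\nn_{z'}E|\le C(1+|\Gamma|)$. In
particular $z'\mapsto E(\cdot,z')$ is Lipschitz from $B_1$ to $L^4(B_2)$.

Define $H(\cdot,z')=-SE(\cdot,z')$ and $G=\chi k\Gamma+H$. By
Lemma~\ref{inverse}, $G$ has the stated equation and symmetry, and
$z'\mapsto H(\cdot,z')$ is Lipschitz with values in $C^1(B_1)$. Hence
$\nn_zH(z,z')=\nn_zH(z,0)+O(|z'|)$. Finally, $H(\cdot,0)$ is radial and
$LH(\cdot,0)$ is bounded, so the divergence theorem on $B_{|z|}$ gives
$\nn_zH(z,0)=O(|z|)$.
\end{proof}

\section{Choice of the non-linearity and the limit problem}\label{sec3}

\subsection{The profile and the non-linearity}
Fix any $g\in C^\infty(\R)$ with
$$
g\ge0,\qquad g(0)>0,\qquad g=0\ \mbox{ on }[1,\infty),\qquad
\int_{\R^2}g(|y|^2)\,dy=8\pi .
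$$
Define $A$ by $A(0)=0$ and $A'(t)=-\frac14\int_0^1g(\lambda t)\,d\lambda$. Then
$A'(t)\le-c/(1+|t|)$ for some $c>0$, so $A$ is a smooth decreasing
diffeomorphism of $\R$. We set
$$
U(y)=A(|y|^2),\qquad f=g\circ A^{-1}.
$$
The function $f$ is smooth and nonnegative, and it vanishes on
$(-\infty,A(1)]$. Since $4(tA')'=-g$, we have
\begin{equation}\label{U}
-\Delta U=g(|y|^2)=f(U)\quad\mbox{in }\R^2,\qquad U(0)=0,\quad\nn U(0)=0 .
\end{equation}

\subsection{The limit problem and its perturbations}
Let $Y$ be the space of continuous functions on $B_2$ that are even in $y_2$,
with the supremum norm. Let $X=Y\cap C^1(B_2)$, with the $C^1$ norm. Define
$$
T_0\eta(y)=(\Gamma*\eta)(y)-(\Gamma*\eta)(0)-y\cdot\nn(\Gamma*\eta)(0).
$$
The operator $T_0:Y\to X$ is compact, because it is bounded into
$C^{1,1/2}(B_2)$. The function $U-\Gamma*f(U)$ is radial and harmonic, hence
constant, so \eqref{U} gives $U=T_0f(U)$.

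\begin{lemma}\label{nondeg}
The operator $\phi\mapsto\phi-T_0(f'(U)\phi)$ is an isomorphism of $X$.
\end{lemma}

\begin{proof}
By the Fredholm alternative it suffices to prove injectivity. Let
$\phi=T_0(f'(U)\phi)$. The function $f'(U)\phi$ is $C^1$ and supported in
$B_1$. So the formula for $T_0$ extends $\phi$ to a $C^2$ solution of
$\Delta\phi+f'(U)\phi=0$ in $\R^2$. This solution is even in $y_2$, grows at
most linearly, and has $\phi(0)=0$, $\nn\phi(0)=0$. Its Fourier coefficients
$\phi_n(s)=\int_0^{2\pi}\phi(se^{i\theta})\cos n\theta\,d\theta$ satisfy
\begin{equation}\label{ode}
(s\phi_n')'+\Big(sf'(U)-\frac{n^2}s\Big)\phi_n=0,\qquad
\phi_n=O(s^2),\quad\phi_n'=O(s)\quad\mbox{as }s\to0 .
\end{equation}
For $n=0$ this gives $|\phi_0'(s)|\le C\int_0^s|\phi_0|$, so $\phi_0=0$ by
Gronwall's inequality.

Let $n\ge1$. The function $Z=-\pp_sU=-2sA'(s^2)$ is positive and solves the
differential equation in \eqref{ode} with $n=1$. Moreover $Z\sim g(0)s/2$ as
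$s\to0$, and $Z=4/s$ for $s\ge1$. Thus $v=\phi_n/Z$ satisfies
$$
(sZ^2v')'=\frac{n^2-1}s\,Z^2v,
$$
and both $v$ and $sZ^2v'=s(Z\phi_n'-Z'\phi_n)$ tend to $0$ as $s\to0$. For
$n=1$ it follows that $v=0$. For $n\ge2$, the growth bound forces $\phi_n$ to
be a multiple of $s^{-n}$ on $[1,\infty)$. Then $v$ also tends to $0$ at
infinity, and $v=0$ by the maximum principle.
\end{proof}

\begin{prop}\label{ift}
For every bounded linear operator $T:Y\to X$ close enough to $T_0$, the
equation $u=Tf(u)$ has a solution $u\in X$, depending continuously on $T$, with
$$
\|u-U\|_X\le C\|T-T_0\|,\qquad u<A(1)\quad\mbox{for}\quad\tfrac32\le|y|\le2 .
$$
\end{prop}

\begin{proof}
The map $(u,T)\mapsto u-Tf(u)$ is $C^1$ from $X\times\mathcal L(Y,X)$ to $X$
and vanishes at $(U,T_0)$. By Lemma~\ref{nondeg} and the implicit function
theorem, its zeros near that point form the graph of a $C^1$ map $T\mapsto u$.
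The last inequality holds because $U\le A(9/4)<A(1)$ for $|y|\ge3/2$.
\end{proof}

\section{Construction of the stream function}\label{sec4}

Let $p>0$ be the image of the point $x=r/\sqrt\ell$ under \eqref{change}. Then
\begin{equation}\label{p}
p=\frac r{\sqrt\ell}\big(1+O(\ell^{-1})\big),\qquad \ell=O(p^{-2}),\qquad
\ve=O(p^n)\quad\mbox{for every }n .
\end{equation}
The discs $D_j=e^{i\theta_j}(p+\ve B_2)$, $j=1,\dots,N$, are at mutual
distances comparable to $p$. Given $\eta\in Y$, we define $W$ by
$$
W\big(e^{i\theta_j}(p+\ve y)\big)=\ve^{-2}\eta(y)\quad\mbox{for }y\in B_2,
\qquad W=0\quad\mbox{outside }D_1\cup\dots\cup D_N,
$$
and then
\begin{equation}\label{psi}
\psi(z)=\int G(z,z')J(z')W(z')\,dz',\qquad
\Omega=\frac{\pp_1\psi(p)}{\pp_1q(p)} .
\end{equation}
The function $\psi$ is $C^1$ and solves $L\psi=JW$ in $\R^2$. Like $W$, it is
even in $z_2$ and invariant under the rotation of angle $2\pi/N$. Since $W$,
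$\psi$ and $\Omega$ are linear in $\eta$, the formula
\begin{equation}\label{Te}
T_\ve\eta(y)=(\psi-\Omega q)(p+\ve y)-(\psi-\Omega q)(p)
\end{equation}
defines a linear operator $T_\ve:Y\to X$.

\begin{prop}\label{close}
We have $\|T_\ve-T_0\|\le Cp^2$.
\end{prop}

\begin{proof}
Let $\|\eta\|_Y\le1$. For $y,y'\in B_2$ put $z=p+\ve y$ and
$z'=e^{i\theta_j}(p+\ve y')$. If $j\ge2$, Proposition~\ref{green} gives
$\ve\nn_zG=O(\ve/p)$. If $j=1$, together with \eqref{p} it gives
$$
\ve\nn_zG=k\,\nn\Gamma(y-y')+\ve\,\Gamma\big(\ve(y-y')\big)\nn_zk+\ve\nn_zH
=\nn\Gamma(y-y')+O\Big(\frac{p^2}{|y-y'|}\Big).
$$
As $J(z')=1+O(p^2)$, integration in $y'$ yields
\begin{equation}\label{grad}
\ve\nn\psi(p+\ve y)=\nn(\Gamma*\eta)(y)+O(p^2)\qquad\mbox{uniformly in }B_2 .
\end{equation}
By \eqref{taylor}, $\nn q(p+\ve y)/\pp_1q(p)=(1,0)+O(\ve/p)$. By evenness,
$\pp_2(\Gamma*\eta)(0)=0$. Therefore
\begin{align*}
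\nn(T_\ve\eta)(y)&=\ve\nn\psi(p+\ve y)
-\ve\pp_1\psi(p)\,\frac{\nn q(p+\ve y)}{\pp_1q(p)}\\
&=\nn(\Gamma*\eta)(y)-\nn(\Gamma*\eta)(0)+O(p^2)
=\nn(T_0\eta)(y)+O(p^2).
\end{align*}
Both $T_\ve\eta$ and $T_0\eta$ vanish at $y=0$, and the estimate follows.
\end{proof}

For small $\ve$, Propositions~\ref{ift} and~\ref{close} provide $u\in X$ with
\begin{equation}\label{fixed}
u=T_\ve f(u),\qquad\|u-U\|_X\le Cp^2 .
\end{equation}
From now on, $W$, $\psi$ and $\Omega$ are those associated with $\eta=f(u)$.

\begin{prop}\label{solution}
The functions $\psi$ and $W\ge0$ are smooth and solve \eqref{Pz}. The number
$m=\int_{D_j}JW\,dz$ does not depend on $j$, and $m=8\pi+O(p^2)$.
\end{prop}

\begin{proof}
By \eqref{Te}, \eqref{fixed} and rotational symmetry,
$$
W=\ve^{-2}f\big(\psi-\Omega q-(\psi-\Omega q)(p)\big)\quad\mbox{in each }D_j .
$$
By Proposition~\ref{ift}, $W$ vanishes near $\pp D_j$. So $W$ is as regular as
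$\psi$ in all of $\R^2$, and elliptic regularity applied repeatedly to
$L\psi=JW$ shows that both are smooth. The displayed formula gives the second
equation in \eqref{Pz}. Finally,
$m=\int_{B_2}J(p+\ve y)f(u)\,dy=\int f(U)\,dy+O(p^2)$.
\end{proof}

\section{Finding the rotational speed}\label{sec5}

\begin{prop}\label{propspeed}
If $N\ge2$, then
$$
\Omega=2\ell\Big(\frac1{h^2}-\frac{N-1}{r^2}\Big)-\frac{\log\ell}{h^2}+O(1).
$$
If $N=1$, the same formula holds without the term in $\log\ell$.
\end{prop}

\begin{proof}
Let $\zeta_j=JW\mathbf 1_{D_j}$ and $F(t)=\int_{-\infty}^tf$. In $D_1$ we have
$W\pp_1(\psi-\Omega q)=\ve^{-2}\pp_{z_1}[F(u)]$, where $u$ is evaluated at
$y=(z-p)/\ve$. Since $F(u)$ vanishes near $\pp D_1$, integration by parts gives
$$
\int\zeta_1\,\pp_1(\psi-\Omega q)\,dz
=-\int_{B_2}(\pp_1J)(p+\ve y)\,F(u(y))\,dy=O(p).
$$
In $D_1$ we also have $\pp_1q=p(1+O(p^2))$. Hence, by \eqref{psi},
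\begin{equation}\label{balance}
\Omega\,mp\,\big(1+O(p^2)\big)=\sum_{j=1}^NI_j+O(p),\qquad
I_j=\iint\pp_{z_1}G(z,z')\,\zeta_1(z)\zeta_j(z')\,dz\,dz' .
\end{equation}
For $(z,z')\in D_1\times D_j$, Proposition~\ref{green} gives
\begin{equation}\label{dG}
\pp_{z_1}G=k(z,z')\,\pp_1\Gamma(z-z')
+\Big(\frac{p\cos\theta_j}{2h^2}+O(p^3)\Big)\Gamma(z-z')+O(p),
\end{equation}
and $\Gamma(z-z')>0$ there.

Let $j=1$. The first term in \eqref{dG} changes sign when $z$ and $z'$ are
exchanged, so it does not contribute to $I_1$. Since
$\Gamma(\ve(y-y'))=\frac\ell{2\pi}+\Gamma(y-y')$, we have
$\iint\Gamma(z-z')\zeta_1(z)\zeta_1(z')=\frac{m^2\ell}{2\pi}+O(1)$. Using
$p^3\ell=O(p)$, we find
$$
I_1=\frac{m^2p}{4\pi}\,\frac\ell{h^2}+O(p).
$$

Let $j\ge2$. On $D_1\times D_j$ we have $k=1+O(p^2)$,
$\Gamma(z-z')=\frac{|\log p|}{2\pi}+O(1)$ and
$$
\pp_1\Gamma(z-z')=-\frac1{2\pi p}\,\frac{1-\cos\theta_j}{|1-e^{i\theta_j}|^2}
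+O\Big(\frac\ve{p^2}\Big)=-\frac1{4\pi p}+O(p).
$$
Therefore
$$
I_j=\frac{m^2p}{4\pi}\Big(-\frac1{p^2}+\frac{|\log p|}{h^2}\cos\theta_j\Big)
+O(p).
$$

We insert these values in \eqref{balance} and divide by $mp$. Since
$m=8\pi+O(p^2)$ and each $I_j/p$ is $O(p^{-2})$, we get
$$
\Omega=2\Big(\frac\ell{h^2}-\frac{N-1}{p^2}
+\frac{|\log p|}{h^2}\sum_{j=2}^N\cos\theta_j\Big)+O(1).
$$
The sum equals $-1$ if $N\ge2$ and is empty if $N=1$. To conclude, note that
$p^{-2}=\ell/r^2+O(1)$ and $2|\log p|=\log\ell+O(1)$ by \eqref{p}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo1}]
In the variable $x$, Proposition~\ref{solution} gives a smooth solution
$(\psi,W,\Omega)$ of \eqref{P}. Since $z\mapsto x$ is $1$-Lipschitz and
$J\,dz=dx$, the function $W\geq0$ is supported in the discs of radius $2\ve$
centered at $P_j=r\ell^{-1/2}e^{i\theta_j}$, and has integral $m$ over each of
them.

Problem \eqref{P} is preserved when $\psi$, $W$ and $\Omega$ are multiplied by
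the same constant. We multiply them by $8\pi/m=1+O(1/\ell)$ and keep the same
names. Each integral becomes $8\pi$, and $\Omega$ changes by $O(1)$. With
$\alpha_\ve=\Omega/\ell$, Proposition~\ref{propspeed} gives \eqref{speed} and
\eqref{next}.

Let $\vec\omega_\ve$ be given by \eqref{lift}. By Appendix~\ref{appA} it solves
\eqref{euler} with bounded velocity, and it has the stated support, sign and
fluxes. For a test field $\vec\varphi$,
$$
\int_{\R^3}\vec\omega_\ve(\cdot,\tau/\ell)\cdot\vec\varphi
=\int_\R\int_{\R^2}W(x)\,(\xi\cdot\vec\varphi)
\big(e^{i(s/h-\alpha_\ve\tau)}x,\,s\big)\,dx\,ds .
$$
On the $j$-th disc, replace $x$ by $P_j$ in the argument of
$\xi\cdot\vec\varphi$. The error is $O(\ve)$, uniformly in $\tau$. Since
$\xi(\gamma_j^\ve)=\pp_s\gamma_j^\ve$, this proves \eqref{conv}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo2}]
Let $X_0\subset X$ and $Y_0\subset Y$ consist of the functions invariant under
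the rotation of angle $2\pi/N$. For $\eta_0\in Y_0$ we have
$\nn(\Gamma*\eta_0)(0)=0$, because $N\ge2$. So $T_0$ maps $Y_0$ compactly into
$X_0$. The operator in Lemma~\ref{nondeg} is injective on $X_0$, hence an
isomorphism of $X_0$. Proposition~\ref{ift} therefore holds for operators
$Y\times Y_0\to X\times X_0$ close to $T_0\oplus T_0$, with $(U,U)$ in place
of $U$.

Given $(\eta,\eta_0)\in Y\times Y_0$, define $W$ as in Section~\ref{sec4},
except that $W(\ve y)=\ve^{-2}\eta_0(y)$ on the additional disc $D_0=\ve B_2$.
Define $\psi$ and $\Omega$ by \eqref{psi}. Let $T_\ve(\eta,\eta_0)$ have first
component \eqref{Te} and second component $(\psi-\Omega q)(\ve y)-\psi(0)$.
The distance from $D_0$ to the other discs is comparable to $p$. So, for data
of norm at most $1$, the proof of Proposition~\ref{close} gives \eqref{grad}
and also
$$
\ve\nn\psi(\ve y)=\nn(\Gamma*\eta_0)(y)+O(p^2).
$$
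By \eqref{grad}, $\Omega=O(1/(\ve p))$, and so $\ve\Omega\nn q(\ve y)=O(\ve/p)$.
Hence $\|T_\ve-T_0\oplus T_0\|\le Cp^2$. As in Proposition~\ref{solution}, we
obtain a smooth solution of \eqref{Pz}, now with a central core of mass
$m_0=8\pi+O(p^2)$.

The sum in \eqref{balance} acquires one more term $I_0$. On $D_1\times D_0$,
\eqref{kH} gives $\pp_{z_1}k=O(p^3)$, and thus
$\pp_{z_1}G=-\frac1{2\pi p}+O(p)$. Therefore
$$
I_0=-\frac{mm_0}{2\pi p}+O(p)=\frac{m^2p}{4\pi}\Big(-\frac2{p^2}\Big)+O(p).
$$
This replaces $N-1$ by $N+1$ in Proposition~\ref{propspeed}. The rest of the
proof of Theorem~\ref{teo1} is unchanged.
\end{proof}

\begin{remark}\label{sign}
All the estimates are uniform for $r$ in compact subsets of $(0,\infty)$. This
has two consequences for Theorem~\ref{teo1} when $N\ge2$.

First, for fixed $\ve$ the operator $T_\ve$ and the functional
$\eta\mapsto\Omega$ depend continuously on $r$, by Proposition~\ref{green}.
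Hence so do $u$ and $\alpha_\ve$. By \eqref{speed} and the intermediate value
theorem, $\alpha_\ve=0$ for some $r$ with $r^2=(N-1)h^2+O(\log\ell/\ell)$. The
corresponding flow is stationary.

Second, $\alpha_\ve>0$ for small $\ve$ if $r^2>(N-1)h^2$. If $r^2=(N-1)h^2$,
carry out the construction with $\ve'=\ve/\ell$ and
$r'=r(|\log\ve'|/\ell)^{1/2}$. The radius of the helices is unchanged and the
cores are thinner. Proposition~\ref{propspeed} now gives
$\Omega=h^{-2}\log\ell+O(1)$, so \eqref{conv} and \eqref{speed} hold with
$\alpha_\ve=\Omega/\ell>0$.
\end{remark}

\appendix

\section{}\label{appA}

\begin{proof}[Proof that \eqref{lift} solves \eqref{euler}]
Let $(\psi,W,\Omega)$ be a smooth solution of \eqref{P}. Extend $\psi$ and $W$
to $\R^3\times\R$ by evaluating them at $e^{i(\Omega t-x_3/h)}x$. In
cylindrical coordinates $(\rho,\theta,x_3)$ we then have
$\pp_3=-h^{-1}\pp_\theta$ and $\pp_t=\Omega\pp_\theta$ on these functions, and
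$\xi=e_3+\frac\rho he_\theta$. The first equation in \eqref{P} reads
$$
W=-\frac1\rho\,\pp_\rho\Big(\frac{\rho\,\psi_\rho}{\sigma^2}\Big)
-\frac{\psi_{\theta\theta}}{\rho^2}.
$$
Define the smooth vector field
$$
\uu=\frac{\nn\psi\times\xi}{\sigma^2}
=\frac{\psi_\theta}\rho\,e_\rho
-\frac{\psi_\rho}{\sigma^2}\Big(e_\theta-\frac\rho h\,e_3\Big).
$$
It has no swirl, that is, $\uu\cdot\xi=0$. The formulas for the divergence and
the curl in cylindrical coordinates give $\dv\uu=0$ and
$\curl\uu=W\xi=\vec\omega$. Both $W$ and $\uu$ are invariant under the screw
motions generated by $\xi$, so $\xi\cdot\nn W=0$ and
$(\xi\cdot\nn)\uu=(\uu\cdot\nn)\xi$. Hence
$$
\vec\omega_t+(\uu\cdot\nn)\vec\omega-(\vec\omega\cdot\nn)\uu
=(W_t+\uu\cdot\nn W)\,\xi
=\frac1\rho\big(\psi_\theta W_\rho-(\psi_\rho-\Omega\rho)W_\theta\big)\,\xi,
$$
which vanishes by the second equation in \eqref{P}. Like every smooth
divergence-free field in $\R^3$, $\uu$ has a divergence-free vector potential
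$\vec\psi$. So we also have $\uu=\curl\vec\psi$ and
$-\Delta\vec\psi=\vec\omega$, which is the formulation used in \cite{gm}.
\end{proof}

\begin{proof}[Proof that the velocity is bounded]
Note that $|\uu|^2=K\nn_x\psi\cdot\nn_x\psi$, so only large $\rho$ matters. For
$|z|>2$, the function \eqref{psi} equals
$-S\big(\int E(\cdot,z')J(z')W(z')\,dz'\big)$. By the proof of
Lemma~\ref{inverse}, it has there the form $v+cv_0$, where $Lv=Lv_0=0$, the
function $v_0$ is radial, and $v$ has finite energy. Since
$\rho\sigma^{-2}\pp_\rho v_0$ is constant, the velocity associated with $v_0$
has modulus $C\sigma/\rho$, which is bounded. The velocity associated with $v$
has zero curl and divergence outside a cylinder, so it is harmonic there. By
\eqref{form} it has the same finite $L^2$ norm on every horizontal plane. The
mean value property shows that it is bounded for large $\rho$.
\end{proof}

\end{document}
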